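\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Diffusion rates for all wind-tree parameters]
{Diffusion rates in the wind-tree model with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

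\begin{abstract}
For every size of the rectangular scatterer, the diffusion rates of the periodic wind-tree model fill the interval $[0,1]$. Crovisier, Hubert, Lanneau and Pardo proved this for a countable set of sizes. More strongly, for every size, the pairs of horizontal and vertical diffusion rates fill the closed square $[0,1]^2$, and each interior point is attained on a set of directions of positive Hausdorff dimension. The same holds for the Delecroix--Zorich models whose underlying surface is a Veech surface.
\end{abstract}

\maketitle

\section{Introduction}

The periodic wind-tree model goes back to P. and T.~Ehrenfest~\cite{EE} and to Hardy and Weber~\cite{HaW}. Given $(a,b)\in(0,1)^2$, it is the billiard in the complement $T(a,b)$ of the $\ZZ^2$-translates of an $a\times b$ rectangle with horizontal and vertical sides. Let $\phi^\theta_T(x)$ be the position at time $T$ of a particle leaving $x$ at unit speed in direction $\theta$. Its \emph{diffusion rate} is
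$$
\delta_\theta(x)=\limsup_{T\to+\infty}\frac{\log|\phi^\theta_T(x)-x|}{\log T}.
$$
We write $\mathcal D$ for the set of directions in which this function of $x$ is almost everywhere equal to a constant $\delta_\theta$.

Delecroix, Hubert and Leli\`evre~\cite{DHL}, using the work of Chaika and Eskin~\cite{CE}, showed that $\delta_\theta=2/3$ for all $(a,b)$ and almost all $\theta$. Zorich asked which values occur in the remaining directions. Crovisier, Hubert, Lanneau and Pardo~\cite[Theorem~1.1]{CHLP} proved that all values in $[0,1]$ occur when $(a,b)$ belongs to an explicit countable set $\mathcal E$ of rational and quadratic parameters; see also~\cite[Theorem~5]{Pa}. For these parameters the table covers a Veech surface, and the proof takes place in its Veech group. We remove the hypothesis on the parameters.

\begin{Theorem}\label{thm:main}
For every $(a,b)\in(0,1)^2$,
$$
\{\delta_\theta;\ \theta\in\mathcal D\}=[0,1].
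$$
Each value is attained on a dense uncountable set of directions, and each value in $(0,1)$ on a set of positive Hausdorff dimension.
\end{Theorem}

\subsection*{Joint diffusion}
Replacing $\phi^\theta_T(x)-x$ by its first or second coordinate defines the horizontal and vertical rates $\delta^\hh_\theta(x)$ and $\delta^\vv_\theta(x)$. Let $\mathcal D'$ be the set of directions, not parallel to an axis, in which both are almost everywhere constant. When $a$ and $b$ are quotients of odd integers, the pairs $(\delta^\hh_\theta,\delta^\vv_\theta)$ are known to cover $\{(0,0)\}\cup(0,1)^2$~\cite[Theorem~1.4]{CHLP}. We determine this set for all parameters.

\begin{Theorem}\label{thm:square}
For every $(a,b)\in(0,1)^2$,
$$
\{(\delta^\hh_\theta,\delta^\vv_\theta);\ \theta\in\mathcal D'\}=[0,1]^2 .
$$
In every arc of directions, each pair $(\alpha,\beta)\in[0,1]^2$ is attained on an uncountable set. This set has positive Hausdorff dimension if $(\alpha,\beta)\in(0,1)^2$.
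\end{Theorem}

Theorem~\ref{thm:main} follows, because $\delta_\theta=\max(\delta^\hh_\theta,\delta^\vv_\theta)$.

Delecroix and Zorich~\cite{DZ} replace the rectangle by any polygon with horizontal and vertical sides which has a horizontal and a vertical axis of symmetry. We take it to lie inside an open unit square with sides parallel to the axes. For rational side lengths, \cite[Theorem~1.3]{CHLP} gives all rates in $[0,1)$ and leaves the rate $1$ open. The next result settles that case too.

\begin{Theorem}\label{thm:DZ}
The conclusions of Theorem~\ref{thm:square} hold for every Delecroix--Zorich model whose underlying compact surface is a Veech surface, in particular for rational side lengths. For these models the dimension is positive for all $(\alpha,\beta)\in[0,1)^2$.
\end{Theorem}

\subsection*{Growth of cohomology classes}
As in~\cite{DHL,DZ}, the two rates are governed by the growth of cohomology classes on two tori. Our main tool is a statement about this growth which does not involve billiards.

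Let $\cQ$ be the space of half-translation spheres $\Sigma$ with one simple zero and five simple poles, labelled $A,B,C,E,F$. The orientation double cover $L$ of $\Sigma$ lies in the stratum $\cH(2)$, whose surfaces we normalize to have area one. Let $S^\hh$ and $S^\vv$ be the double covers of $\Sigma$ branched over $\{A,B,C,E\}$ and $\{A,B,C,F\}$, respectively. They are tori. The symbol $\bullet$ stands for $\hh$ or $\vv$. For $f\in H^1(S^\bullet,\RR)$ and $M\in\SL(2,\RR)$ put
$$
\|f\|_M=\sup_\gamma\frac{|f(\gamma)|}{\text{length of $\gamma$ on }M\cdot S^\bullet},\qquad \|f\|=\|f\|_{\mathrm{id}},
$$
where $\gamma$ runs over closed curves. Finally let
$g_t=\left(\begin{smallmatrix}e^t&0\\0&e^{-t}\end{smallmatrix}\right)$ and
$h_s=\left(\begin{smallmatrix}1&-s\\0&1\end{smallmatrix}\right)$.
In Section~\ref{sec:cyl} we define an open set of \emph{flexible} surfaces in $\cH(2)$, which contains all non-Veech surfaces.

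\begin{Theorem}\label{thm:corners}
Let $\Sigma\in\cQ$ be such that $L$ is flexible, and let $\Omega\subset\cH(2)$ be an open rotation-invariant set meeting the $\SL(2,\RR)$-orbit of $L$. Fix nonzero classes $f^\bullet\in H^1(S^\bullet,\RR)$, a corner $(\sigma^\hh,\sigma^\vv)\in\{0,1\}^2$, a number $\eta>0$ and an open interval $I$. Then there are pairs $(s,t)$, with $s\in I$ and $t$ arbitrarily large, such that
\begin{equation}\label{eq:step}
g_th_sL\in\Omega
\qquad\text{and}\qquad
\left|\log\frac{\|f^\bullet\|_{g_th_s}}{\|f^\bullet\|}-\sigma^\bullet t\right|<\eta t
\quad\text{for }\bullet=\hh,\vv .
\end{equation}
\end{Theorem}

Here is the idea for the corner $(0,0)$. A non-Veech surface has pairs of disjoint, almost parallel cylinders. One can twist both of them about $N$ times, for a large $N$, and then pass to another such pair whose core curves have the same classes in the two tori. After $k$ repetitions the twists have multiplied in $\SL(2,\RR)$, giving a matrix of norm about $N^k$. On the tori they have only added up, to about $kN$. A compactness argument then lets us concatenate infinitely many such pieces.

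\begin{Remark}
For $a=b=1/2$, the pairs of Lyapunov exponents of ergodic measures all lie on the diagonal, and \cite[Remark~1.8]{CHLP} asks how far the joint rates can be from this Lyapunov spectrum. By Theorem~\ref{thm:square} they still fill the square. We do not decide whether all boundary points of the square are attained on sets of positive dimension, and we do not treat non-Veech Delecroix--Zorich models other than the rectangular ones.
\end{Remark}

\subsection*{Structure of the paper}
Section~\ref{sec:background} describes the surfaces and states the results we quote. Section~\ref{sec:diffusion} expresses diffusion rates through the norms $\|\cdot\|_M$. Section~\ref{sec:cyl} constructs the pairs of cylinders. Theorem~\ref{thm:corners} is proved in Section~\ref{sec:corners}, and Theorems~\ref{thm:square} and~\ref{thm:DZ} in Section~\ref{sec:joint}.

\section{Translation surfaces}\label{sec:background}

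\subsection{From the table to a sphere and two tori}
The following description, which is essentially that of~\cite{DZ}, applies to all the models above. Center the scatterers at $(\frac12,\frac12)+\ZZ^2$ and use coordinates $(x_1,x_2)$. Let $\Pi$ be the part of the table inside $[0,\frac12]^2$. Among its corners are $A=(0,0)$, $B=(\frac12,0)$, $C=(0,\frac12)$, and the points $E$ and $F$ where the lines $x_1=\frac12$ and $x_2=\frac12$ reach the scatterer. The double $\Sigma$ of $\Pi$ is a half-translation sphere. For a rectangular scatterer it belongs to $\cQ$, after rescaling.

The part of the table in the strip $0\le x_2\le\frac12$, taken modulo horizontal integer translations, is an annulus made of two copies of $\Pi$ glued along $AC$ and $BE$. Its double is the double cover $S^\hh$ of $\Sigma$ branched over $A,B,C,E$. The bounded closed form $dx_1$ is well defined on $S^\hh$ and has a nonzero class $\omega^\hh$. Exchanging the coordinates gives $S^\vv$ and $\omega^\vv=[dx_2]$.

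The usual unfolding of the table modulo $\ZZ^2$ is a compact translation surface $X$. It covers both tori, with branching only over singular points. A billiard trajectory in direction $\theta$ gives an orbit of the linear flow on $X$, hence a leaf in direction $\theta$ on each torus. Its horizontal and vertical displacements are the integrals of $dx_1$ and $dx_2$ along these leaves.

\subsection{Norms}
We have $\|f\|_{M'M}\le\|M'\|\,\|f\|_M$, with equality if $M'$ is a rotation. In particular $t\mapsto\log\|f\|_{g_tM}$ is $1$-Lipschitz. The norms depend continuously on $\Sigma$, since nearby surfaces are bi-Lipschitz equivalent with constant close to $1$.

\begin{Lemma}\label{lem:basis}
Let $\Sigma$ range over a compact subset of its stratum. If $(e,d)$ is a basis of $H_1(S^\bullet,\ZZ)$ represented by curves of length at most $R$, then the ratio of $\max(|f(e)|,|f(d)|)$ to $\|f\|$ and its inverse are both $O(R)$.
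\end{Lemma}

\begin{proof}
By compactness there is a basis $(e_0,d_0)$ with $\|f\|\asymp\max(|f(e_0)|,|f(d_0)|)$ for all $f$. The matrix of $(e,d)$ in this basis has entries $O(R)$. So does its inverse, the determinant being $\pm1$.
\end{proof}

\subsection{Quoted results}
We use two theorems of Masur. On any translation surface the directions of cylinders are dense~\cite{Ma86}. If $g_{t_n}X$ stays in a compact subset of its stratum for some $t_n\to+\infty$, the vertical flow of $X$ is uniquely ergodic~\cite{Ma92}. In genus two we need the following.

\begin{Theorem}[McMullen~\cite{Mc03,Mc07}]\label{thm:mcm}
A surface in $\cH(2)$ whose Veech group contains a hyperbolic element is a Veech surface. The Veech surfaces form countably many $\SL(2,\RR)$-orbits, and every other orbit is dense in $\cH(2)$.
\end{Theorem}

\subsection{Veech surfaces}\label{ss:veech}
Suppose that $\Sigma$ is a Veech surface, either in $\cQ$ or coming from a table. Let $\Gamma$ be the group of orientation-preserving affine maps of $\Sigma$ fixing every singular point. The derivative $D$ identifies $\Gamma$ with a lattice in $\PSL(2,\RR)$. Each $\phi\in\Gamma$ lifts to $S^\bullet$, uniquely up to the deck involution, which acts by $-1$ on cohomology. So $\rho^\bullet(\phi)=(\phi^{-1})^*$ defines a representation $\rho^\bullet\colon\Gamma\to\PSL(2,\ZZ)$, and
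$$
\|f\|_{D\phi}=\|\rho^\bullet(\phi)f\| .
$$

The direction of any cylinder is fixed by a parabolic element of $\Gamma$~\cite{Ve}. A suitable power of it, which we call a \emph{multi-twist}, lifts on each torus to a product of nonzero powers of Dehn twists, all of the same sign, in the cylinders of that direction. Disjoint essential curves on a torus are parallel. Hence, if one of these cylinders has a nonzero class $e\in H_1(S^\bullet,\ZZ)$, the multi-twist acts as a nontrivial transvection along $e$.

\begin{Theorem}[Hooper--Weiss, Pardo]\label{thm:kernel}
The limit set of $K=\ker\rho^\hh\cap\ker\rho^\vv$ is the whole circle.
\end{Theorem}

Indeed, the argument of~\cite[Theorems~5.5 and~5.6]{HoW} shows that a lattice Veech group never acts faithfully on a two-dimensional integral subspace of cohomology that is symplectically orthogonal to the tautological plane; see also~\cite[Theorem~6.1]{CHLP}. This applies to the pull-back of $H^1(S^\bullet)$ to the orientation cover of $S^\bullet$. Two nontrivial normal subgroups of a lattice have a nontrivial intersection, whose limit set is then the whole circle~\cite[Theorem~2 and Corollary~3]{Pa}.

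\section{Diffusion rates and growth of norms}\label{sec:diffusion}

We identify $s\in\RR$ with the direction of $(s,1)$, which $h_s$ makes vertical. By the central symmetry of the table it is enough to consider these directions.

\subsection{Upper and lower bounds}
Fix a table and a direction $s\neq0$. Write $\|\omega^\bullet\|_t=\|\omega^\bullet\|_{g_th_s}$, and let $D_t$ be the larger of the diameters of $g_th_sS^\hh$ and $g_th_sS^\vv$. The function $\log D_t$ is $1$-Lipschitz. Let $\Delta^\bullet_T(x)$ be the horizontal or vertical displacement at time $T$.

The next statement follows the scheme of Zorich~\cite{Zo} and Forni~\cite{Fo}. We prove it because our directions need not be generic for any invariant measure.

\begin{Proposition}\label{prop:rate}
\emph{(a)} There is $c$ such that, for all $T>0$, all integers $n\ge0$ and all $x$ with an infinite trajectory,
$$
|\Delta^\bullet_T(x)|\le c\Big(1+Te^{-n}\|\omega^\bullet\|_n+\sum_{0\le j<n}D_j\|\omega^\bullet\|_j\Big).
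$$
\emph{(b)} If $t_n\to+\infty$ and $g_{t_n}h_s\Sigma$ stays in a compact set, then the direction belongs to $\mathcal D'$ and
$$
\delta^\bullet\ge\max\Big(0,\ \limsup_{n}\frac{\log\|\omega^\bullet\|_{t_n}}{t_n}\Big).
$$
\end{Proposition}

\begin{proof}
We treat $S=S^\hh$ and $\omega=\omega^\hh$.

(a) Let $\operatorname{dist}_j$ be the distance on the universal cover of $g_jh_sS$, fix a point $z_0$ of this cover, and set
$$
\Phi_j(z)=\inf_{\gamma\in\pi_1(S)}\big(\omega(\gamma)+\|\omega\|_j\operatorname{dist}_j(z,\gamma z_0)\big).
$$
This function is finite, is $\|\omega\|_j$-Lipschitz for $\operatorname{dist}_j$, and satisfies $\Phi_j\circ\gamma=\Phi_j+\omega(\gamma)$. So $\Phi_j-\Phi_{j+1}$ descends to $S$, where its oscillation is at most $(1+e^2)D_j\|\omega\|_j$. Likewise $x_1-\Phi_0$ is bounded. The trajectory has length at most $Te^{-n}$ for $\operatorname{dist}_n$. It remains to write
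$x_1=(x_1-\Phi_0)+\sum_{j<n}(\Phi_j-\Phi_{j+1})+\Phi_n$.

(b) The horizontal speed is a nonzero constant, and the abscissae of the vertical sides form a discrete periodic set. Hence $\Delta^\hh_T(x)$ does not tend to $0$, and $\delta^\hh(x)\ge0$. It follows that $\delta^\hh$ is a flow-invariant function on $X$. By Masur's criterion it is almost everywhere constant.

Suppose that the upper limit in the statement is positive. Pass to a subsequence along which it is a limit and $g_{t_n}h_sS$ converges. These surfaces then carry a homology basis made of a bounded number of horizontal and vertical segments, of bounded length and at a definite distance from the singular points. The integral of $dx_1$ along each horizontal segment is $O(e^{-t_n})$. By Lemma~\ref{lem:basis}, some vertical segment $J$ satisfies $|\int_Jdx_1|\ge c_1\|\omega\|_{t_n}$, with $c_1>0$ independent of $n$.

Lift $J$ to $g_{t_n}h_sX$ and place a square of small fixed size just below it. The upward orbit of each point of the square contains a horizontal translate of $J$, along which the integral is the same up to $O(e^{-t_n})$. Thus, on a subset of $X$ of measure bounded below, we have $|\Delta^\hh_T|\ge\frac{c_1}3\|\omega\|_{t_n}$ for some $T=O(e^{t_n})$. The points lying in infinitely many of these subsets have positive measure, and they satisfy the required inequality.
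\end{proof}

\subsection{Building a direction by steps}\label{ss:steps}
Let $I_0=(0,\frac13)$ and $I_1=(\frac23,1)$. Consider a sequence of \emph{steps} $(s_n,\tau_n)_{n\ge0}$, where $\tau_n\ge1$ for all $n$ and $s_n\in I_0\cup I_1$ for $n\ge1$. Put
$$
t_n=\tau_0+\dots+\tau_{n-1},\qquad
M_n=g_{\tau_{n-1}}h_{s_{n-1}}\cdots g_{\tau_0}h_{s_0},\qquad
s=\sum_{n\ge0}e^{-2t_n}s_n .
$$
The relation $h_rg_t=g_th_{re^{-2t}}$ gives
\begin{equation}\label{eq:shadow}
g_{t_n}h_s=h_{r_n}M_n\quad\text{with }0\le r_n\le2\qquad(n\ge1).
\end{equation}
Also $|s-s_0|\le2e^{-2\tau_0}$. So a long first step places $s$ in a prescribed interval, which we always take to avoid $0$.

\begin{Lemma}\label{lem:cantor}
Fix the first step. Suppose that to each $(i_n)_{n\ge1}\in\{0,1\}^{\mathbb N}$ is attached a sequence of steps such that $s_n\in I_{i_n}$ and $(s_n,\tau_n)$ depends only on $i_1,\dots,i_n$. Then the resulting directions form an uncountable set. If $t_n=O(n)$ for each sequence, this set has positive Hausdorff dimension.
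\end{Lemma}

\begin{proof}
If two sequences first differ at the index $n$, their directions differ by at least
$e^{-2t_n}\big(\frac13-\sum_{j\ge1}e^{-2j}\big)\ge\frac16e^{-2t_n}$. This proves the first claim. For the second, choose $c$ such that the sequences with $t_n\le cn$ for all $n$ have positive Bernoulli measure. The image of the restricted measure gives mass at most $2^{-n}$ to any interval shorter than $\frac16e^{-2cn}$. The mass distribution principle applies.
\end{proof}

The steps will come from products of the shears $P(m)=\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)$.

\begin{Lemma}\label{lem:shears}
Fix $k\ge0$. Let $B_1,\dots,B_k$ range over a compact set of matrices of $\SL(2,\RR)$ that do not preserve the horizontal line. Let all the $|m_j|$ tend to infinity and put
$$
W=P(m_k)B_k\cdots P(m_1)B_1P(m_0).
$$
\emph{(a)} We have $\|W\|\asymp|m_0\cdots m_k|$ and $|W(1,0)|\asymp|m_1\cdots m_k|$. For a fixed non-horizontal vector $\xi$ we have $|W\xi|\asymp\|W\|$.

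\noindent\emph{(b)} Let $M_*,G_*\in\SL(2,\RR)$ be fixed, with $G_*(s_*,1)$ horizontal. Write $M_*WG_*\in\SO(2)\,g_th_s$. Then $t=\log|m_0\cdots m_k|+O(1)$ and $s\to s_*$.
\end{Lemma}

\begin{proof}
We have $P(m)/m\to Y=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and $YB_jY$ is $Y$ times the lower left entry of $B_j$. This gives (a). For $M=M_*WG_*$ we get $|M(s_*,1)|=o(\|M\|)$. Therefore $e^t=|M(1,0)|\asymp\|M\|$ and $|s-s_*|\le e^{-t}|M(s_*,1)|\to0$.
\end{proof}

\section{Cylinders}\label{sec:cyl}

In this section $\Sigma\in\cQ$. The poles correspond to the five regular Weierstrass points of $L$, which we denote by the same letters.

\subsection{Simple cylinders and frames}
We recall the elementary geometry of $\cH(2)$; see~\cite{Ca,Mc07}. The core curve of a cylinder contains two Weierstrass points, and we call this pair the \emph{type} of the cylinder. The core projects to an arc of $\Sigma$ joining the two poles. A cylinder is \emph{simple} if each of its boundary components is a single saddle connection. A non-simple cylinder is either the only cylinder of a one-cylinder direction or the long cylinder of a two-cylinder direction. In both cases some saddle connection lies on both of its boundary components, and every non-parallel closed geodesic crosses it.

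Let $U$ be a simple cylinder. It is obtained from a parallelogram with sides $u$, the holonomy of the core, and $u'$, where $u\wedge u'>0$. Its complement is a flat torus $\RR^2/\Lambda$ slit along an embedded segment of holonomy $u$. The data $(u,u',\Lambda)$ are local coordinates on the stratum, up to the normalization of the area. We write $|\Lambda|$ for the covolume.

Each primitive $v\in\Lambda$ with $0<u\wedge v<|\Lambda|$ is the holonomy of a simple cylinder $V$ disjoint from $U$, of area $|\Lambda|-u\wedge v$. We call $V$ a \emph{neighbour} of $U$. Every cylinder disjoint from $U$ and not parallel to it arises in this way. With the origin at the middle of the slit, the core of $V$ passes through the two points of order two other than $v/2$. So the three nonzero classes of $v$ modulo $2\Lambda$ give the three types disjoint from that of $U$.

The surface $L$ is then an L-shaped union of three parallelograms: $U$ with sides $(u,u')$, $V$ with sides $(v',v)$ where $v'\wedge v>0$, and a parallelogram $Q$ with sides $(u,v)$. We call such a presentation a \emph{frame}. The vectors $u'$ and $v'$ may be changed by integer multiples of $u$ and $v$, respectively. The lattices of the complements of $U$ and of $V$ are $\langle v,u+v'\rangle$ and $\langle u,v+u'\rangle$.

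\subsection{Irrational cylinders}
A simple cylinder is \emph{rational} if $u$ is parallel to a vector of $\Lambda$, and \emph{irrational} otherwise. In the irrational case, each nonzero class modulo $2\Lambda$ contains primitive vectors $v_n$ with
\begin{equation}\label{eq:dirichlet}
|v_n|\to\infty,\qquad 0<u\wedge v_n=O(1/|v_n|).
\end{equation}
To see this, take consecutive convergents $w,w'\in\Lambda$ of the direction of $u$. They form a basis, and both $|u\wedge w|$ and $|u\wedge w'|$ are $O(1/|w'|)$. One of $\pm w,\pm w',\pm(w+w')$ has the required class and sign.

Irrational cylinders are known to exist on non-Veech surfaces~\cite{Ca}, and Cheung and Masur~\cite{CM} use such splittings to construct non-ergodic directions. We need a more precise statement.

\begin{Lemma}\label{lem:irrational}
If $L$ is not a Veech surface, then for every open interval $I$ it has an irrational simple cylinder with direction in $I$, with irrational area, and of any prescribed type.
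\end{Lemma}

\begin{proof}
Some cylinder has direction in $I$. If it is not simple, join across it the two copies of a saddle connection lying on both boundary components. This gives simple cylinders, whose directions are in $I$ when they wind enough.

So let $U$ be a simple cylinder with direction in $I$. It has infinitely many neighbours. In the irrational case this follows from \eqref{eq:dirichlet}. In the rational case $u$ is shorter than the primitive vector $w\in\Lambda$ with the same direction, and every $v$ with $w\wedge v=|\Lambda|$ will do. All but finitely many neighbours have direction in $I$.

A neighbour is rational if and only if $(v\wedge u')/(v\wedge u)\in\QQ$, that is, if and only if $v$ is parallel to a vector of $\Lambda'=\langle u,u'\rangle$. Suppose that this holds for three neighbours. Then the change of basis between $\Lambda$ and $\Lambda'$ is a real multiple of a rational matrix. Consequently $U$ is rational, and some nontrivial unipotent matrix fixing $u$ preserves both lattices. This matrix belongs to the Veech group.

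If all simple cylinders with direction in $I$ were rational, the Veech group would thus contain parabolic elements with distinct fixed directions, hence a hyperbolic element. This contradicts Theorem~\ref{thm:mcm}. So we may take $U$ irrational, and then at most two of its neighbours are rational.

The group $\{v\in\Lambda;\ u\wedge v\in\QQ\}$ has rank at most one. Hence the vectors $v$ of the neighbours with rational area lie on one line not parallel to $u$, and there are finitely many of them. By \eqref{eq:dirichlet}, $U$ has an irrational neighbour with irrational area, with direction in $I$, and of any type disjoint from its own. We conclude by repeating this step, since any two pairs in a set of five elements are joined by a chain of pairs in which consecutive terms are disjoint.
\end{proof}

We call $L$ \emph{flexible} if, for any two disjoint types, some simple cylinder of the first type has two different neighbours of the second type. This condition is open and $\SL(2,\RR)$-invariant. By Lemma~\ref{lem:irrational} and \eqref{eq:dirichlet}, it holds for every non-Veech surface.

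\subsection{Thin frames}
From now on $U$ has type $\{C,F\}$ and $V$ has type $\{B,E\}$ in every frame. The center of $Q$ is then $A$.

A frame determines a basis $(e^\hh,d^\hh)$ of $H_1(S^\hh,\ZZ)$, up to signs. The curve $e^\hh$ is the preimage of the arc $BE$ given by the core of $V$. The curve $d^\hh$ is the preimage of the arc which goes from $A$, through the midpoint of a common side of $Q$ and $V$, to the center of $V$. This center is $B$ or $E$. The two arcs share exactly one endpoint, so the two curves cross once. The torus $S^\hh$ contains a copy of $V$ with core $e^\hh$, which $d^\hh$ crosses along $v'$. Therefore replacing $v'$ by $v'+mv$ replaces $d^\hh$ by $d^\hh\pm me^\hh$. We define $(e^\vv,d^\vv)$ in the same way, using $U$ and $u'$.

Let $\eps=u\wedge v$ be the area of $Q$. For $\lambda\ne0$ define $G(\lambda)\in\SL(2,\RR)$ by
$$
G(\lambda)u=(1,0),\qquad G(\lambda)v=(\lambda,\eps).
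$$
Then
\begin{equation}\label{eq:G}
G(\lambda')=P\big((\lambda'-\lambda)/\eps\big)\,G(\lambda).
\end{equation}

A sequence of frames on $L$ is \emph{thin} if $\eps_n\to0$ and the area of $U_n$ tends to an irrational number $\mu\in(0,1)$. It is \emph{reduced at $\lambda$} if $G_n(\lambda)u_n'$ and $G_n(\lambda)v_n'$ are bounded. The two homology bases then have bounded length in the metric given by $G_n(\lambda)$. We pass to subsequences freely, and implied constants are independent of $n$.

\begin{Lemma}[Twisting]\label{lem:twist}
A thin sequence can be made reduced at any given $\lambda\ne0$ by changing $u_n'$ and $v_n'$. Passing from a sequence reduced at $\lambda=\pm1$ to one reduced at $-\lambda$ keeps $e_n^\bullet$ and replaces $d_n^\bullet$ by $d_n^\bullet+m_n^\bullet e_n^\bullet$, where $|m_n^\bullet|\asymp1/\eps_n$.
\end{Lemma}

\begin{proof}
Adding multiples of $u_n$ and $v_n$, we make the first coordinates of $G_n(\lambda)u_n'$ and $G_n(\lambda)v_n'$ bounded. Computing the areas of $U_n$ and $V_n$ shows that their second coordinates then tend to $\mu$ and $-(1-\mu)/\lambda$. By \eqref{eq:G}, going from $\lambda=\pm1$ to $-\lambda$ changes both first coordinates by amounts of order exactly $1/\eps_n$.
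\end{proof}

The next lemma is the main geometric step.

\begin{Lemma}[Turning]\label{lem:turn}
Consider a thin sequence reduced at $\lambda=\pm1$, and any subset $J\subset\{\hh,\vv\}$. Along a subsequence there is another thin sequence, denoted with tildes and reduced at some $\tilde\lambda=\pm1$, such that:
\begin{enumerate}
\item $\tilde\eps_n\asymp\eps_n$;
\item $\tilde G_n(\tilde\lambda)G_n(\lambda)^{-1}$ converges to a matrix that does not preserve the horizontal line;
\item the matrices of $(\tilde e_n^\bullet,\tilde d_n^\bullet)$ in the bases $(e_n^\bullet,d_n^\bullet)$ are bounded;
\item $\tilde e_n^\bullet=\pm e_n^\bullet$ if and only if $\bullet\in J$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We measure all lengths and holonomies on $L_n=G_n(\lambda)L$, and we assume that $u_n'$ and $v_n'$ converge.

\smallskip
\emph{The limit torus.}
One diagonal of $Q_n$ has holonomy $v_n-\lambda u_n=(0,\eps_n)$. It is a loop through $A$ and the zero. Cutting $L_n$ along it gives a torus with two holes, made of $U_n$, $V_n$ and two thin triangles. Collapse the triangles vertically, and map $U_n$ and $V_n$ affinely onto their limits. We obtain uniformly Lipschitz maps onto a flat torus $\TT$, which is the union of two horizontal cylinders of circumference $1$ and heights $\mu$ and $1-\mu$.

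Put the origin of $\TT$ at $C$. Choose the lattice basis $\zeta_1=(1,0)$, $\zeta_2=(*,1)$ so that, in the corresponding coordinates $(p,q)$,
$$
C=(0,0),\qquad F=(\tfrac12,0),\qquad B=(0,\tfrac12),\qquad E=(\tfrac12,\tfrac12).
$$
The holes go to two points $\pm A$, with $A=(p_0,\mu/2)$.

The induced maps $\Sigma\to\TT/\pm$ collapse only arcs, each containing at most one pole. So they lift to uniformly Lipschitz maps of degree one from $S^\bullet$ to a fixed torus $S^\bullet_\infty$, the corresponding double cover of $\TT/\pm$. These maps are isomorphisms on homology.

\smallskip
\emph{A new direction.}
The sphere $\TT/\pm$ is the annulus $\RR/\ZZ\times[0,\frac12]$ with each boundary circle folded by $p\mapsto-p$. The folded circles are the old arcs $CF$ and $BE$. For an integer $m\equiv3\pmod4$ put
$$
w=m\zeta_1+2\zeta_2,\qquad \ell(p,q)=2p-mq\in\RR/2\ZZ .
$$
The function $\ell$ is well defined on the annulus and constant in direction $w$. At $C,B,F,E$ it takes the values $0,\frac12,1,\frac32$. After folding, $\{\ell=0,1\}$ is a straight arc from $C$ to $F$, and $\{\ell=\frac12,\frac32\}$ is a disjoint straight arc from $B$ to $E$. We call these the new arcs, and we suppose that $A$ lies on neither.

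The old and new arcs $CF$ together form a Jordan curve. Its sides are $\{0<\ell<1\}$, which contains $B$, and $\{1<\ell<2\}$, which contains $E$. Recall that $E$ is not a branch point of $S^\vv_\infty$. If $A$ is on the side of $B$, the other side contains no branch point, so the two arcs lift to isotopic curves of $S^\vv_\infty$. Otherwise each side contains one branch point. The two lifts then meet twice and bound no bigon, so they are not isotopic. The same argument applies to the arcs $BE$, whose union separates $\{-\frac12<\ell<\frac12\}\ni C$ from $\{\frac12<\ell<\frac32\}\ni F$. Hence, up to sign,
\begin{equation}\label{eq:quarters}
e^\vv\text{ is unchanged}\iff\ell(A)\in(0,1),\qquad
e^\hh\text{ is unchanged}\iff\ell(A)\in(-\tfrac12,\tfrac12).
\end{equation}
The four subsets $J$ thus correspond to the four open quarters of $\RR/2\ZZ$.

Since $\mu$ is irrational, $\ell(A)=2p_0-m\mu/2$ lies in the required quarter for infinitely many $m\equiv3\pmod4$. The closed leaves through $\pm A$ in direction $w$ cut $\TT$ into two cylinders. The one containing $C$ and $F$ has area $\tilde\mu=2\operatorname{dist}(\ell(A),\ZZ)$. Among the values of $m$ just found, at most one makes $\tilde\mu$ rational, and at most one makes $w$ vertical. We fix any other value.

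\smallskip
\emph{The new frames.}
The preimages in $\TT$ of the new arcs avoid $\pm A$, and therefore avoid all vertices of the parallelograms. So for large $n$ they persist on $L_n$ as disjoint closed geodesics through $C,F$ and through $B,E$. Their holonomies tend to $w$, and the areas of their cylinders tend to $\tilde\mu$ and $1-\tilde\mu$. They cut the two-holed torus into two annuli with one hole each, so their holonomies differ by exactly $\pm(0,\eps_n)$. As $w$ is not vertical, they are not parallel. Their cylinders are therefore simple and are neighbours.

We obtain a thin sequence of frames. After choosing signs and a subsequence, it satisfies
$$
\tilde u_n\to w,\qquad \tilde v_n-\tilde\lambda\tilde u_n=\pm(0,\eps_n),\qquad\tilde\lambda=\pm1 .
$$
We make it reduced at $\tilde\lambda$. Then $\tilde\eps_n/\eps_n\to|w\wedge(0,1)|\neq0$, which is (1). The matrix in (2) sends $\tilde u_n$ to $(1,0)$ and $(0,1)$ to $\pm(0,\tilde\eps_n/\eps_n)$. So it converges, and its limit sends the non-horizontal vector $w$ to $(1,0)$. This is (2). It follows that both the old and the new bases have bounded length. Their images in $S^\bullet_\infty$ then lie in finitely many homology classes, which gives (3). Finally (4) follows from \eqref{eq:quarters}.
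\end{proof}

\section{Corners}\label{sec:corners}

We now prove Theorem~\ref{thm:corners}. Fix an integer $k\ge2$ with $7/(k+1)<\eta$. Since $\log(\|f\|_{g_th_s}/\|f\|)\le t+O(1)$ for bounded $s$, only a lower bound is needed when $\sigma^\bullet=1$.

\subsection{Non-Veech surfaces}
By Lemma~\ref{lem:irrational} there is an irrational simple cylinder $U$ of type $\{C,F\}$, with irrational area and with direction $s_*\in I$. Its neighbours of type $\{B,E\}$ given by \eqref{eq:dirichlet} define a thin sequence $\cF_0$, which we make reduced at $1$. Put $N=1/\eps_n$. We drop the index $n$, and write $G^{(j)}$ for the matrices $G$ attached to a sequence $\cF_j$.

Fix $G_*\in\SL(2,\RR)$ with $G_*u=(1,0)$. Then $G_*v=(y,1/N)$, where $|y|\to\infty$ and $|y|=O(N)$. Thus
$$
G^{(0)}(1)=P(m_0)G_*,\qquad m_0=(1-y)N,\qquad N\le|m_0|=O(N^2).
$$

\smallskip
\emph{The chain of frames.}
For $j=1,\dots,k$, apply Lemma~\ref{lem:turn} to $\cF_{j-1}$. This gives a thin sequence $\cF_j$ reduced at some $\lambda_j=\pm1$. If $j<k$, use Lemma~\ref{lem:twist} to make it reduced at $-\lambda_j$ before turning again. In all these sequences $\eps\asymp1/N$.

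We must say how $J$ is chosen at each turn. Write $|f^\bullet|=\max(|f^\bullet(e^\bullet)|,|f^\bullet(d^\bullet)|)$ for the size of $f^\bullet$ in the current basis.
\begin{itemize}
\item If $\sigma^\bullet=0$, we always keep $e^\bullet$. Up to sign, the whole chain then changes $d^\bullet$ by $O(N)$ times $e^\bullet$. So $\log|f^\bullet|$ changes by at most $\log N+O(1)$.
\item If $\sigma^\bullet=1$, we pass to a subsequence along which $|f^\bullet(e^\bullet)|/|f^\bullet|$ converges. We keep $e^\bullet$ if the limit is positive and change it otherwise. In both cases (3) and (4) give $|f^\bullet(\tilde e^\bullet)|\asymp|f^\bullet|$. The twist that follows multiplies $|f^\bullet|$ by a factor $\asymp N$. So the whole chain increases $\log|f^\bullet|$ by $(k-1)\log N+O(1)$.
\end{itemize}

\smallskip
\emph{Reaching $\Omega$.}
By Theorem~\ref{thm:mcm}, only countably many numbers are ratios of circumferences of parallel cylinders on Veech surfaces of $\cH(2)$. Fix $\lambda_*>1$ outside this set. Since $\cF_k$ can be reduced at $\lambda_*$, the coordinates $(u,u',\Lambda)$ of $G^{(k)}(\lambda_*)L$ converge along a subsequence. In the limit the slit is horizontal of length $1$, and the horizontal closed geodesics of the torus have length $\lambda_*$. The slit is therefore embedded, and the limit is a surface $L_*\in\cH(2)$.

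This surface has horizontal cylinders of circumferences $1$ and $\lambda_*$, so it is not a Veech surface. Its orbit is dense, and we fix $M_*$ with $M_*L_*\in\Omega$. Put $M=M_*G^{(k)}(\lambda_*)$. Then $ML$ converges to a point of $\Omega$.

\smallskip
\emph{Estimates.}
By \eqref{eq:G} and Lemma~\ref{lem:turn},
$$
M=M_*\,P(m_k)B_k\cdots P(m_1)B_1P(m_0)\,G_*,\qquad |m_1|,\dots,|m_k|\asymp N,
$$
where the $B_j$ satisfy the hypothesis of Lemma~\ref{lem:shears}. Write $M\in\SO(2)g_th_s$. Then $s\to s_*$ and
$$
(k+1)\log N-O(1)\le t\le(k+2)\log N+O(1).
$$
The first bases of the chain have length $O(N^2)$ in the original metric. The last ones, which are reduced at $\lambda_k$, have length $O(N)$ in the metric given by $M$. By Lemma~\ref{lem:basis}, $\log(\|f^\bullet\|_M/\|f^\bullet\|)$ differs from the total change of $\log|f^\bullet|$ by at most $3\log N+O(1)$. So it is at most $4\log N+O(1)$ in absolute value if $\sigma^\bullet=0$, and at least $(k-4)\log N-O(1)$ if $\sigma^\bullet=1$. In both cases it is within $6\log N+O(1)$ of $\sigma^\bullet t$. This proves \eqref{eq:step} for large $n$.

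\subsection{Flexible Veech surfaces}
This case is needed even for non-Veech tables, because Veech surfaces occur in the compactness argument of Section~\ref{sec:joint}. High powers of parabolic elements are used in~\cite[Sections~6 and~7]{CHLP} in a similar way.

Take a simple cylinder of type $\{C,F\}$ with two different neighbours of type $\{A,B\}$. Let $\phi,\phi'\in\Gamma$ be multi-twists in the directions of these neighbours. An arc $AB$ lifts to an essential curve in each torus, so $\phi$ and $\phi'$ act on both tori as nontrivial transvections.

In $S^\vv$ the two curves are disjoint from the essential curve over the arc $CF$. They are therefore parallel, and the two transvections commute. To treat $S^\hh$, remove from $\Sigma$ the image of the cylinder of type $\{C,F\}$. What remains is a disc containing $A,B,E$. Its preimages in $L$ and in $S^\hh$ are both the double cover branched at these three points. So the two curves have the same nonzero intersection number in $S^\hh$ as in the slit torus, and the transvections have distinct axes. Their commutator has trace greater than $2$.

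Thus $\gamma_{10}=[\phi,\phi']$ has hyperbolic image under $\rho^\hh$ and trivial image under $\rho^\vv$. Symmetrically we obtain $\gamma_{01}$, and we put $\gamma_{11}=\gamma_{10}\gamma_{01}$. None of these elements commutes with $\phi$, so none fixes its direction. By Theorem~\ref{thm:kernel} there is also $\gamma_{00}\in K$ which does not fix that direction.

Let $\gamma=\gamma_{\sigma^\hh\sigma^\vv}$. Choose $\psi\in\Gamma$ sending some direction $s_*\in I$ to the direction of $\phi$, and $M_*$ with $M_*L\in\Omega$. For $m\to\infty$ put
$$
\phi_m=(\phi^m\gamma)^k\phi^m\psi,\qquad M=M_*\,D\phi_m\in\SO(2)g_th_s .
$$
Then $ML\in\Omega$, and Lemma~\ref{lem:shears} gives $s\to s_*$ and $t=(k+1)\log m+O(1)$.

If $\sigma^\bullet=0$, then $\rho^\bullet(\phi_m)=\rho^\bullet(\phi)^{m(k+1)}\rho^\bullet(\psi)$, and this matrix and its inverse have norm $O(m)$. If $\sigma^\bullet=1$, then $\rho^\bullet(\gamma)$ is a hyperbolic integer matrix, so it does not preserve the rational line fixed by $\rho^\bullet(\phi)$. By Lemma~\ref{lem:shears}(a), $\|\rho^\bullet(\phi_m)f^\bullet\|$ is at least a constant times $m^k$. In both cases the error in \eqref{eq:step} is at most $\log m+O(1)$. This completes the proof of Theorem~\ref{thm:corners}. \qed

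\section{Joint diffusion}\label{sec:joint}

Fix $(\alpha,\beta)\in[0,1]^2$ and an interval of directions. We construct sequences of steps as in Section~\ref{ss:steps}. At each step $n\ge1$ we shall be free to require $s_n\in I_0$ or $s_n\in I_1$, so that Lemma~\ref{lem:cantor} applies.

\subsection{Non-Veech tables}
We first make Theorem~\ref{thm:corners} uniform.

\begin{Proposition}\label{prop:uniform}
There is a nonempty, open, relatively compact, rotation-invariant set $\Omega\subset\cH(2)$ with the following property. For each $\eta>0$ there is $R(\eta)$ such that, for all $\Sigma\in\cQ$ with $L\in\overline\Omega$, all nonzero classes $f^\bullet$, all corners $(\sigma^\hh,\sigma^\vv)$ and each $i\in\{0,1\}$, condition \eqref{eq:step} holds for some $s\in I_i$ and $t\in[1,R(\eta)]$.
\end{Proposition}

\begin{proof}
Fix a flexible surface $L_0$ and a metric on $\cH(2)$. Let $\varphi(L)$ be the distance from $L_0$ to $\SO(2)L$. For small $c>0$ the set $\{\varphi\le c\}$ is compact and consists of flexible surfaces. Choose such a $c$ different from the infimum of $\varphi$ on each of the countably many Veech orbits, and let $\Omega=\{\varphi<c\}$. The orbit of every $L\in\overline\Omega$ meets $\Omega$. This follows from the choice of $c$ if $L$ is a Veech surface, and from density otherwise.

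So Theorem~\ref{thm:corners} applies at every point of the compact space of triples $(\Sigma,\RR f^\hh,\RR f^\vv)$ with $L\in\overline\Omega$. For fixed $(s,t)$, condition \eqref{eq:step} is open in the triple. Finitely many pairs $(s,t)$ therefore suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square} when $L$ is not a Veech surface]
Theorem~\ref{thm:corners} provides an arbitrarily long first step, with $s_0$ in any given interval, such that $M_1L\in\Omega$. Choose $\eta_n\in(0,1)$ tending to $0$ so slowly that $R(\eta_n)=o(n)$. Suppose that $M_n$ has been constructed with $M_nL\in\Omega$, and put
$$
y_n^\hh=\log\|\omega^\hh\|_{M_n}-\alpha t_n,\qquad
y_n^\vv=\log\|\omega^\vv\|_{M_n}-\beta t_n .
$$
Let $\sigma^\bullet=1$ if $y_n^\bullet<0$, and $\sigma^\bullet=0$ otherwise. We obtain the step $(s_n,\tau_n)$ by applying Proposition~\ref{prop:uniform} to $M_n\Sigma$, the classes $\omega^\bullet$, this corner and $\eta_n$.

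The increment $y^\hh_{n+1}-y^\hh_n$ is within $\eta_n\tau_n$ of $(\sigma^\hh-\alpha)\tau_n$. The latter is nonnegative when $y_n^\hh<0$ and nonpositive otherwise. The same holds for $y^\vv$, with $\beta$. Hence
$$
|y^\bullet_{n+1}|\le\max\big(|y^\bullet_n|+\eta_n\tau_n,\ 2\tau_n\big).
$$
Since $t_n\ge n$, $\tau_n=o(n)$ and $\eta_n\to0$, we get $y_n^\bullet=o(t_n)$. By \eqref{eq:shadow} and the Lipschitz bounds, the limit direction satisfies
$$
\log\|\omega^\hh\|_t=\alpha t+o(t),\qquad
\log\|\omega^\vv\|_t=\beta t+o(t),\qquad
\log D_t=o(t),
$$
and $g_{t_n}h_s\Sigma$ stays in a compact set. Proposition~\ref{prop:rate}, with $n=\lfloor\log T\rfloor$ in (a), shows that this direction is in $\mathcal D'$ and has rates $(\alpha,\beta)$.

If $(\alpha,\beta)\in(0,1)^2$, we take instead the constant value $\eta_n=\min(\alpha,\beta,1-\alpha,1-\beta)$. The increment of $y_n^\bullet$ is then positive when $y_n^\bullet<0$ and negative otherwise, and the $\tau_n$ are bounded. So $y_n^\bullet$ is bounded and $t_n=O(n)$. Lemma~\ref{lem:cantor} gives the remaining assertions.
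\end{proof}

\subsection{Veech tables}
A Veech table need not be flexible. Here we use very long steps, in which one of the classes $\omega^\bullet$ is exactly preserved. The following proof also covers the remaining case of Theorem~\ref{thm:square}.

\begin{proof}[Proof of Theorem~\ref{thm:DZ}]
Let $\phi_\hh\in\Gamma$ be a horizontal multi-twist. It fixes $\omega^\vv$, because $dx_2$ vanishes on horizontal curves. On $S^\hh$ it acts as a nontrivial transvection along the horizontal corridor, over which $dx_1$ has integral $\pm1$. So $\|\rho^\hh(\phi_\hh)^m\omega^\hh\|\asymp|m|$ for $m\ne0$. A vertical multi-twist $\phi_\vv$ has the symmetric properties.

\smallskip
\emph{The steps.}
We keep $M_n=\kappa_nD\gamma_n$ with $\kappa_n\in\SO(2)$ and $\gamma_n\in\Gamma$. An element $\phi\in\Gamma$ defines a step $(s_n,\tau_n)$ by $D\phi\,\kappa_n^{-1}\in\SO(2)g_{\tau_n}h_{s_n}$, and then $\gamma_{n+1}=\phi\gamma_n$. By Theorem~\ref{thm:kernel}, $s_n$ can be placed in any given interval by a step of either of the following kinds.
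\begin{itemize}
\item A \emph{neutral step}: $\phi$ is a high power of a suitable hyperbolic element of $K$.
\item An \emph{excursion}: $\phi=\phi_\bullet^m\psi$, with a suitable $\psi\in K$ and any large $|m|$. Here $\tau_n=\log|m|+O(1)$, by Lemma~\ref{lem:shears} with $k=0$.
\end{itemize}
Since $\SO(2)$ is compact, finitely many elements of $K$ suffice for the intervals $I_0$ and $I_1$. So neutral steps have bounded length for $n\geq1$, and all constants are uniform. By \eqref{eq:shadow} the surfaces $g_{t_n}h_s\Sigma$ stay in a compact set. In particular $D_{t_n}=O(1)$.

We start with a long neutral step, which fixes the interval containing $s$. Then we proceed in stages $j=1,2,\dots$. Choose $\alpha_j\in(0,1)$ tending to $\alpha$ along odd $j$ and to $\beta$ along even $j$. An odd stage has four parts.
\begin{enumerate}
\item Make neutral steps until a time $t^{(j)}$. We take it at least twice the starting time of the stage, and large enough for the next excursion to be allowed.
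\item Make an excursion with $\phi_\hh^{m_j}$, where $m_j=\big\lfloor\exp\big(\frac{\alpha_j}{1-\alpha_j}t^{(j)}\big)\big\rfloor$.
\item Make neutral steps until the time is at least $j\log m_j$.
\item Make an excursion with $\phi_\hh^{-m_j}$.
\end{enumerate}
Even stages are the same with $\phi_\vv$. At the end of each stage $\gamma_n\in K$.

\smallskip
\emph{The norms in an odd stage.}
At the times $t_n$, the norm of $\omega^\vv$ is $\asymp1$. The norm of $\omega^\hh$ is $\asymp m_j$ between the two excursions and $\asymp1$ otherwise. By the Lipschitz bounds, $\|\omega^\hh\|_t$ and $D_t\|\omega^\hh\|_t$ are $O(1)$ in part (1) and $O(m_j)$ in the rest of the stage. Indeed, in an excursion we can bound the norm from the endpoint where it is $O(1)$, and the diameter from the other endpoint.

We claim that $\|\omega^\vv\|_t$ and $D_t\|\omega^\vv\|_t$ are $O(1)$ throughout the stage. Only an excursion $\phi_\hh^{\pm m_j}\psi$, on an interval $[t_n,t_{n+1}]$, needs an argument. Put $H_t=g_th_s\,D(\psi\gamma_n)^{-1}$ and $r(t)=|H_t(1,0)|$. As $D\phi_\hh$ fixes $(1,0)$, the convex function $r$ is $O(1)$ at both endpoints, hence on the whole interval. The map $\psi\gamma_n$ is an isometry from $g_th_s\Sigma$ to $H_t\Sigma$ and preserves $\pm\omega^\vv$. In the metric given by $H_t$, the form $dx_2$ has pointwise norm $O(r(t))$. The images of the horizontal cylinders have circumferences $O(r(t))$ and heights $O(1/r(t))$. Thus $\|\omega^\vv\|_t=O(r(t))$ and $D_t=O(1/r(t))$, which proves the claim.

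In even stages the roles of $\hh$ and $\vv$ are exchanged.

\smallskip
\emph{The rates.}
Part (2) of an odd stage ends at a time $t=t^{(j)}/(1-\alpha_j)+O(1)$, at which $\log\|\omega^\hh\|_t=\alpha_jt+O(1)$. By Proposition~\ref{prop:rate}(b), the direction belongs to $\mathcal D'$ and $\delta^\hh\ge\alpha$.

For the upper bound, let $\log T$ lie in stage $j$. Part (3) of the earlier stages ensures that $\max_{i<j}m_i=T^{o(1)}$. We apply Proposition~\ref{prop:rate}(a). If $j$ is odd and $\log T$ lies in part (2), the choice $n=\lfloor t^{(j)}\rfloor$ gives
$$
|\Delta^\hh_T|=O\big(Te^{-t^{(j)}}\big)+T^{o(1)}\le T^{\alpha_j+o(1)} .
$$
In the other cases we take $n=\lfloor\log T\rfloor$. In parts (3) and (4) of an odd stage this gives $|\Delta^\hh_T|\le m_jT^{o(1)}\le T^{\alpha_j+o(1)}$. At all remaining times it gives $|\Delta^\hh_T|\le T^{o(1)}$. Hence $\delta^\hh=\alpha$, and symmetrically $\delta^\vv=\beta$.

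Finally suppose that $\alpha,\beta<1$. The two excursions of stage $j$ last $O(t^{(j)})$, and they are preceded by neutral steps lasting at least $t^{(j)}/2$. Thus $t_n=O(n)$. Lemma~\ref{lem:cantor} completes the proof.
\end{proof}

\end{document}
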